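\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\scalar}[2]{\langle#1\,,#2\rangle}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Self-adjointness and translation symmetry]{On self-adjointness and translation symmetry of random Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stationary Schr\"odinger operators, essential self-adjointness, deficiency spaces, covariant extensions}

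\begin{document}

\begin{abstract}
We determine which moments of a stationary random potential $V$ on $\R^d$, $d\geq2$, guarantee that the Schr\"odinger operator is almost surely essentially self-adjoint. Let $W$ be the $L^q$-norm of the negative part of $V$ on a unit cube, where $d/2\leq q\leq\infty$ and $q>1$. Under the usual local regularity, a finite moment of $W$ of order $(d-1)^2/(2d)$ is sufficient, also in the presence of a stationary magnetic field. Earlier criteria require order at least $d/2$. The proof combines the translation covariance of the deficiency spaces with a count of the deficiency vectors that can leave a large box.

The exponent is optimal in every dimension. We construct smooth ergodic potentials with all lower moments finite and with infinite deficiency indices. In dimensions two, three and four we also find the exact condition on the moments of $V$ at a single point.
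\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A sample of a disordered medium has no spatial symmetry, but the ensemble of all samples does. In the standard model a quantum particle is governed by
\begin{equation}\label{eq:H}
 H_\omega=(-i\nabla-a_\omega)^2+V_\omega\,,\qquad \mathcal D(H_\omega)=C_c^\infty(\R^d)\,,
\end{equation}
and a translation of space only changes the sample $\omega$. The spectral theory of these stationary operators is developed in \cite{CL,PF}.

The expression \eqref{eq:H} determines the dynamics only if it is essentially self-adjoint. Local regularity does not decide this. Many natural random potentials are unbounded from below, and a particle might gain enough speed to reach infinity in finite time. In dimension one stationarity rules this out. For locally bounded potentials this follows from Poincar\'e recurrence and the limit point criteria on a sequence of intervals (see also \cite{Mi}). In higher dimensions the available general theorems assume moments of the negative part $V_-$, or of its local norms
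\begin{equation}\label{eq:W}
 W=\norm{V_-}_{L^q([0,1)^d)}\,.
\end{equation}
The problem considered here is to find which moments are really needed.

The classical results are those of Kirsch and Martinelli \cite{KM}; see also \cite[Chapter~V]{CL}, \cite[Section~5]{PF} and, for magnetic fields, \cite{HLMW}. In the simplest case $q=\infty$, the hypothesis $\E W^{d/2}<\infty$ and the Borel--Cantelli lemma give $V\geq-C_\omega(1+|x|^2)$, and the theorem of Faris and Lavine \cite{FL} applies. The best general criterion that we know is due to Duerinckx and Shirley \cite[Appendix~A]{DS}. It requires $\E V(0)^2<\infty$ and $\E V_-(0)^p<\infty$ for some $p>d/2$. To our knowledge it has remained open whether the order $d/2$ can be lowered, and even whether a smooth stationary potential can fail to be essentially self-adjoint.

Our starting point is the work of Ibort, Lled\'o and P\'erez-Pardo \cite[Section~3]{ILP} on extensions with symmetry. They use that a symmetry group of an operator acts on its deficiency spaces, and they identify the invariant extensions with the unitaries that intertwine the two actions. We use the same action to show that the deficiency spaces vanish. A covariant subspace that is not zero must occupy a number of dimensions proportional to $L^d$ in a box of side $L$. On the other hand, a deficiency vector carries a current through the boundary of every box in which it has mass. Up to a logarithm, a unit cube on this boundary transmits at most $W^{(d-1)/2}$ independent modes. About $L^{d-1}$ cubes would therefore have to transmit $L^d$ modes. This comparison leads to the exponent
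\begin{equation}\label{eq:pd}
 p_d=\frac{d-1}{2}\cdot\frac{d-1}{d}=\frac{(d-1)^2}{2d}\,.
\end{equation}

We prove in Theorem~\ref{thm:main} that $\E W^{p_d}<\infty$ implies almost sure essential self-adjointness, for any $q\geq d/2$ with $q>1$. No moment of $V_+$ or of the magnetic field is required, and nothing is assumed about correlations. The order drops from $1$ to $1/4$ in the plane and from $3/2$ to $2/3$ in space. In Theorem~\ref{thm:sharp} we construct, for every $d\geq2$, a smooth ergodic potential with $\Prob(W>t)\leq Ct^{-p_d}$ and infinite deficiency indices. Hence
\begin{center}
\emph{$\E W^p<\infty$ guarantees essential self-adjointness if and only if $p\geq p_d$.}
\end{center}
We also consider the one-point condition $\E V_-(0)^p<\infty$ for continuous potentials. By Theorem~\ref{thm:point} it is sufficient exactly when $p>1$ for $d=2$, and exactly when $p\geq d/2$ for $d=3,4$. For $d\geq5$ we only locate this second threshold in $[(d-1)/2,d/2]$.

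Several other ideas are borrowed. The comparison of volume and boundary dimensions was used by Delyon and Souillard \cite{DeS} for the density of states of lattice operators. For random graphs, self-adjointness without moments comes from the finiteness of a von Neumann algebra (see, e.g., \cite[Section~5]{AL}). That argument is not available here, since each unit cube carries an infinite dimensional space. Deterministic criteria that restrict the potential only on shells appear in \cite{EEM}. Our count uses the covering method of Birman, Solomyak and Rozenblum \cite{Ro} and Agmon's weights \cite{Ag}. In the examples we define the potential from a prescribed solution, as von Neumann and Wigner did \cite{NW}, and we arrange it along the H-tree familiar from circuit layout.

Section~\ref{sec:basic} fixes the class of operators and collects local facts. Section~\ref{sec:symmetry} describes the action of the translations on the deficiency spaces. The counting estimate is proved in Section~\ref{sec:count} and applied in Section~\ref{sec:main}. In Section~\ref{sec:tubes} we build tubes that lead a particle to infinity, and in Section~\ref{sec:examples} we assemble them into stationary potentials.

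\medskip
\noindent{\bf Notation}: Throughout, $d\geq2$. We write $Q_z=z+[0,1)^d$ for $z\in\Z^d$, $Q=Q_0$, $\Lambda_L=[-L,L)^d$ and $\nabla_a=\nabla-ia$. Norms of functions without subscript are $L^2$-norms, scalar products are linear in the second entry, and $H^\dagger$ is the adjoint of $H$. The positive constants $c,C$ may change from line to line.

\section{Basic material on Schr\"odinger operators}\label{sec:basic}

This section is deterministic. We refer to \cite[Chapter~X]{RS} for the standard results that are used.

\subsection{Deficiency vectors}

\begin{definition}
A pair $(a,V)$ is \textbf{admissible} if $a\in C^1(\R^d;\R^d)$, $V\in L^2_{\rm loc}$ is real and $V_-\in L^r_{\rm loc}$. Here $r=2$ if $d\leq3$, $r>2$ if $d=4$, and $r=d/2$ if $d\geq5$.
\end{definition}

These conditions put no restriction on the size of the coefficients at infinity. An admissible pair defines a symmetric operator $H$ by \eqref{eq:H}. Its deficiency spaces are $\N_\pm=\ker(H^\dagger\mp i)$, and $P_\pm$ denote the orthogonal projections onto them. By von Neumann's theorem the self-adjoint extensions of $H$ correspond bijectively to the unitaries $\N_+\to\N_-$. In particular, $H$ is essentially self-adjoint iff $P_+=P_-=0$.

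\begin{lemma}\label{lem:identities}
Let $(a,V)$ be admissible and $u\in\N_\pm$. Then $u\in H^1_{\rm loc}$ and $V|u|^2\in L^1_{\rm loc}$. For real Lipschitz functions $\chi,g$ with compact support,
\begin{align}
 \int\chi|u|^2&=\pm\int\nabla\chi\cdot\im(\bar u\nabla_au)\,,\label{eq:flux}\\
 \int|\nabla_a(gu)|^2+\int V|gu|^2&=\int|\nabla g|^2|u|^2\,.\label{eq:energy}
\end{align}
\end{lemma}

\begin{proof}
Take $\phi\in C_c^\infty$ and put $V'=V_+-V_-\1_{\operatorname{supp}\phi}$. The negative part of $V'$ is $\Delta$-bounded with relative bound zero. By Kato's theorem \cite[Theorem~X.29]{RS}, $-\Delta+V'$ is essentially self-adjoint on $C_c^\infty$. It is bounded from below, its form domain is $\mathcal F=\{v\in H^1: V_+^{1/2}v\in L^2\}$, and $C_c^\infty$ is dense in $\mathcal F$.

The equation for $u$ shows that $(-\Delta+V'+c)(\phi u)\in H^{-1}$. For large $c$, the Lax--Milgram theorem gives $v\in\mathcal F$ with the same image. Then $\phi u-v$ lies in the kernel of $(-\Delta+V'+c)^\dagger$, which is zero. Thus $\phi u\in\mathcal F$ for every $\phi$. By density we may test the equation against $\chi u$, and we obtain
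\[
 \int\chi\bigl(|\nabla_au|^2+V|u|^2\bigr)+\int\bar u\,\nabla\chi\cdot\nabla_au=\pm i\int\chi|u|^2\,.
\]
The imaginary part is \eqref{eq:flux}. The real part, with $\chi=g^2$, is \eqref{eq:energy}.
\end{proof}

\subsection{A Poincar\'e inequality}

From now on $q$ is fixed, with $q\geq d/2$ and $q>1$. In the proofs we take $q<\infty$. This is no restriction, since the norms \eqref{eq:W} increase with $q$.

\begin{lemma}\label{lem:cube}
There is $C_0=C_0(d,q)\geq1$ with the following property. For each cube $D$ of side $r$ and each continuous $a$ there is $v_D\in L^2(D)$ such that
\[
 \int_DU|v|^2\leq C_0\,r^{2-d/q}\norm{U}_{L^q(D)}\int_D|\nabla_av|^2
\]
for all $U\geq0$ and all $v\in H^1(D)$ orthogonal to $v_D$.
\end{lemma}

\begin{proof}
By scaling let $r=1$. Let $v_1,v_2$ be orthonormal eigenfunctions for the two lowest eigenvalues $\lambda_1\leq\lambda_2$ of the form $\int_D|\nabla_av|^2$ on $H^1(D)$. We have
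\[
 \nabla(\bar v_jv_k)=\overline{\nabla_av_j}\,v_k+\bar v_j\nabla_av_k\,.
\]
The Poincar\'e inequality in $L^1$ therefore gives $\norm{\bar v_jv_k-\delta_{jk}}_{L^1}\leq C\lambda_2^{1/2}$. Integrating the pointwise inequality
\[
 1\leq|v_1v_2|+\bigl||v_1|^2-1\bigr|+\bigl||v_2|^2-1\bigr|
\]
we get $\lambda_2\geq c(d)$. Hence $\norm v\leq C\norm{\nabla_av}$ for $v$ orthogonal to $v_D:=v_1$. The claim follows from H\"older's inequality, the bound $|\nabla|v||\leq|\nabla_av|$ and the Sobolev embedding $H^1(D)\subset L^{2q/(q-1)}(D)$.
\end{proof}

\section{Deficiency spaces with translation symmetry}\label{sec:symmetry}

We now let the operator depend on a sample. Let $(T_z)_{z\in\Z^d}$ be a measure preserving action on a probability space $(\Omega,\Prob)$.

\begin{definition}
The family $(H_\omega)$ is \textbf{stationary} if $a_\omega(x)$ and $V_\omega(x)$ are jointly measurable, each pair $(a_\omega,V_\omega)$ is admissible, and for all $z$ and $\omega$
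\[
 V_{T_z\omega}=V_\omega(\cdot+z)\,,\qquad a_{T_z\omega}-a_\omega(\cdot+z)\ \text{ is a gradient}\,.
\]
\end{definition}

Potentials that are stationary under all of $\R^d$ are a special case. Ergodicity is not assumed.

\begin{proposition}\label{pro:density}
For a stationary family put $\theta_\pm=\E\norm{P_\pm\1_Q}^2$, where the norm is the operator norm. Then, for every integer $L\geq1$,
\begin{equation}\label{eq:density}
 \theta_\pm=\E\Bigl[(2L)^{-d}\sum_{Q_z\subset\Lambda_L}\norm{P_\pm\1_{Q_z}}^2\Bigr]\,.
\end{equation}
Moreover, $H_\omega$ is almost surely essentially self-adjoint iff $\theta_+=\theta_-=0$.
\end{proposition}

\begin{proof}
For $\varphi\in L^2$, the number $\norm{P_\pm(\omega)\varphi}$ is the infimum of $\norm{\varphi-(H_\omega\pm i)f}$ over a fixed countable set of test functions $f$. So the projections are measurable.

The domain of the closure of $H_\omega$ contains $C_c^2$. Hence the closures of $H_{T_z\omega}$ and $H_\omega$ are conjugate under a translation by $z$ composed with a multiplication of modulus one. As in \cite[Section~3]{ILP}, this unitary also conjugates the adjoints, and with them the deficiency spaces. Thus
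\[
 \norm{P_\pm(T_z\omega)\1_Q}=\norm{P_\pm(\omega)\1_{Q_z}}\,,
\]
and both assertions follow.
\end{proof}

The next result shows that the symmetry cannot replace essential self-adjointness as a way of selecting the dynamics. Let $a=0$ and $U_zf=f(\cdot+z)$. We call a family of operators \textbf{covariant} if $A_{T_z\omega}=U_zA_\omega U_z^\dagger$ almost surely. A family of extensions is called measurable if its von Neumann unitaries are measurable.

\begin{proposition}\label{pro:extensions}
Let $(H_\omega)$ be stationary with $a=0$, and suppose that $\Omega$ is standard and the action is free. Then there is a measurable covariant family of self-adjoint extensions. It is unique if $\theta_+=0$, and there is a continuum of such families otherwise.
\end{proposition}

\begin{proof}
The bounded, measurable, covariant families form the von Neumann algebra
\[
 \mathcal A\cong\bigl(L^\infty(\Omega)\rtimes\Z^d\bigr)\,\bar\otimes\,\mathcal L(L^2(Q))\,,
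\]
and $P_\pm\in\mathcal A$. Conjugation of an extension by $U_z$ conjugates its von Neumann unitary. So, as in \cite{ILP}, the covariant extensions correspond to the partial isometries $K\in\mathcal A$ from $P_+$ to $P_-$.

We use two standard facts \cite[Chapter~V]{Ta}. The center of $\mathcal A$ consists of the invariant functions on $\Omega$, because the action is free. By the comparison theorem there is a central projection $Z$ with $ZP_+\precsim ZP_-$ and $(1-Z)P_-\precsim(1-Z)P_+$. Complex conjugation preserves $\mathcal A$, fixes $Z$ and exchanges $P_+$ and $P_-$. Hence the opposite relations hold too, and $P_+\sim P_-$. This gives one $K$. If $P_+\neq0$, the operators $e^{it}K$, $0\leq t<2\pi$, give distinct extensions.
\end{proof}

\section{Quadratic forms on a boundary layer}\label{sec:count}

In this section we bound the sum in \eqref{eq:density} by a quantity attached to the boundary of $\Lambda_L$. Fix an admissible pair and put
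\begin{equation}\label{eq:K}
 W_z=\norm{V_-}_{L^q(Q_z)}\,,\qquad K(x)=\sup_{z\in\Z^d}e^{-|x-z|}(1+W_z)^{1/2}\,.
\end{equation}
Assume that $K(0)<\infty$. Then $\log K$ is $1$-Lipschitz. Given $A\geq2$ we set $\kappa=A+K$. This function satisfies $|\nabla\kappa|\leq\kappa$, so its values at points a bounded distance apart are comparable.

For an integer $L\geq3$ let $S_L$ be the set of $z$ such that $Q_z$ meets the shell $\{L-1\leq|x|_\infty\leq L+2\}$. We have $\#S_L\leq CL^{d-1}$. Define
\[
 m_L=\sum_{z\in S_L}\kappa(z)^{d-1}\,.
\]
All constants in this section depend only on $d$ and $q$.

\begin{theorem}\label{thm:count}
Each of the spaces $\N_\pm$ has a closed subspace $F$ of codimension at most $CAm_L$ such that
\[
 \int_{\Lambda_L}|u|^2\leq Ce^{-2A}m_L^2\,\norm u^2\,,\qquad u\in F\,.
\]
\end{theorem}

\begin{proof}
We first cover the shell by small cubes. Put $U=V_-+9\kappa^2$, and let $\eta\in(0,1)$ be a constant to be chosen below. For $z\in S_L$ and $x\in Q_z$ take the closed cube $D$ centered at $x$ whose side $r$ satisfies
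\[
 r^{2-d/q}\norm U_{L^q(D)}=\eta\,.
\]
The left hand side is continuous in $r$, tends to zero with $r$, and is at least $9r^2\min_D\kappa^2$. So such a cube exists, with $r<1$ and $r\leq C/\kappa(z)$.

By the Besicovitch covering theorem, a subfamily $\mathcal C_z$ covers $Q_z$ with multiplicity bounded in terms of $d$. Each of its cubes satisfies
\[
 \eta^{d/2}=|D|^{1-d/(2q)}\Bigl(\int_DU^q\Bigr)^{d/(2q)}\,.
\]
Summing and using H\"older's inequality we obtain
\begin{equation}\label{eq:number}
 \eta^{d/2}\,\#\mathcal C_z\leq C\norm U_{L^q(z+[-1,2]^d)}^{d/2}\leq C\kappa(z)^d\,.
\end{equation}
The union $\mathcal C$ of the families $\mathcal C_z$ has multiplicity at most some $M=M(d)$. We fix $\eta=1/(2C_0M)$.

Next we choose a thin layer that meets few of these cubes. For $R\in[L,L+1]$ put
\[
 \psi(x)=\kappa(x)\,\bigl||x|_\infty-R\bigr|\,,\qquad Y=\{\psi<A\}\,.
\]
Since $\kappa\geq A$, we have $||x|_\infty-R|<1$ on $Y$. Thus $Y$ lies in the shell, and $|\nabla\psi|\leq2\kappa$ on $Y$. A given cube of $\mathcal C_z$ meets $Y$ only for $R$ in an interval of length $CA/\kappa(z)$. By \eqref{eq:number}, the average over $R$ of the number of cubes that meet $Y$ is at most $CAm_L$. Fix an $R$ for which this bound holds.

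Consider the weight $g=(e^{A-\psi}-1)_+$. It vanishes outside $Y$, and
\[
 |\nabla g|^2\leq8\kappa^2g^2+8\kappa^2\1_Y\,.
\]
Let $F$ consist of those $u\in\N_\pm$ for which $gu|_D$ is orthogonal to $v_D$ for all $D\in\mathcal C$. Only cubes meeting $Y$ impose a condition, so the codimension is as claimed. For $u\in F$ we sum Lemma~\ref{lem:cube} over $\mathcal C$ and get
\[
 \int(V_-+9\kappa^2)|gu|^2\leq\tfrac12\norm{\nabla_a(gu)}^2\,.
\]
Together with \eqref{eq:energy} and the bound $\kappa\leq Cm_L$ on $Y$, this gives
\begin{equation}\label{eq:agmon}
 \tfrac12\norm{\nabla_a(gu)}^2+\norm{\kappa gu}^2\leq8\int_Y\kappa^2|u|^2\leq Cm_L^2\norm u^2\,.
\end{equation}

Finally we estimate the current in the middle of the layer. Let $\chi=1$ on $\{|x|_\infty\leq R\}$ and $\chi=(1-\psi)_+$ elsewhere. Where $\nabla\chi\neq0$ we have $|\nabla\chi|\leq2\kappa$ and $g\geq e^{A-1}-1\geq e^A/5$. Since $g$ is real,
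\[
 g^2\im(\bar u\nabla_au)=\im\bigl(\overline{gu}\,\nabla_a(gu)\bigr)\,.
\]
Therefore \eqref{eq:flux} yields
\[
 \int_{\Lambda_L}|u|^2\leq\int\chi|u|^2\leq50\,e^{-2A}\norm{\kappa gu}\,\norm{\nabla_a(gu)}\,,
\]
and \eqref{eq:agmon} completes the proof.
\end{proof}

\begin{corollary}\label{cor:count}
With $A=d\log L$ we have
\[
 (2L)^{-d}\sum_{Q_z\subset\Lambda_L}\norm{P_\pm\1_{Q_z}}^2\leq C\min\bigl(1,Am_LL^{-d}\bigr)\,.
\]
\end{corollary}

\begin{proof}
Write $P_\pm=P_F+P'$, where $P_F$ projects onto $F$ and $P'$ has rank at most $CAm_L$. For each $Q_z\subset\Lambda_L$ take a unit vector $\varphi_z\in L^2(Q_z)$. These vectors are orthonormal, so $\sum\norm{P'\varphi_z}^2\leq CAm_L$. Also
\[
 \norm{P_F\varphi_z}^2\leq\norm{\1_{\Lambda_L}P_F}^2\leq C(m_LL^{-d})^2\,.
\]
Taking suprema over the $\varphi_z$, we bound the average by $CAm_LL^{-d}+C(m_LL^{-d})^2$. The average is also at most one, and the two bounds give the claim.
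\end{proof}

\section{Essential self-adjointness of stationary operators}\label{sec:main}

It remains to take expectations. The logarithm in Corollary~\ref{cor:count} is harmless even at the critical exponent, because \eqref{eq:density} holds at every scale.

\begin{theorem}\label{thm:main}
Let $(H_\omega)$ be a stationary family on $\R^d$, $d\geq2$. Suppose that for some $q\in[d/2,\infty]$ with $q>1$,
\[
 \E\,\norm{V_-}_{L^q(Q)}^{(d-1)^2/(2d)}<\infty\,.
\]
Then $H_\omega$ is almost surely essentially self-adjoint on $C_c^\infty(\R^d)$.
\end{theorem}

\begin{proof}
Put $s=(d-1)/d\in(0,1)$ and $X=K(0)^{d-1}$. By \eqref{eq:K},
\[
 X^s\leq\sum_ze^{-2p_d|z|}(1+W_z)^{p_d}\,.
\]
Hence $\E X^s<\infty$, and $K(0)<\infty$ almost surely. Each $K(z)^{d-1}$ has the law of $X$, and
\[
 m_L\leq CL^{d-1}A^{d-1}+C\sum_{z\in S_L}K(z)^{d-1}\,.
\]
We combine \eqref{eq:density} with Corollary~\ref{cor:count} and use that $t\mapsto\min(1,t)$ is subadditive. This gives
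\begin{equation}\label{eq:scale}
 \theta_\pm\leq CA^dL^{-1}+CL^{d-1}\,\E\min\bigl(1,AXL^{-d}\bigr)\,,\qquad A=d\log L\,.
\end{equation}

For $j\geq2$ let $L_j=2^j$, $A_j=d\log L_j$ and $t_j=L_j^d/A_j$. Then $A_j^{-s}L_j^{d-1}=t_j^s$ and $t_{j+1}\geq2t_j$. Summing separately over $t_j\leq X$ and $t_j>X$ we find
\[
 \sum_jt_j^s\min(1,X/t_j)\leq CX^s\,.
\]
Now multiply \eqref{eq:scale}, for $L=L_j$, by $A_j^{-s}$ and sum over $j$:
\[
 \sum_j\theta_\pm A_j^{-s}\leq C\sum_jA_j^d\,2^{-j}+C\,\E X^s<\infty\,.
\]
The series $\sum A_j^{-s}$ diverges, so $\theta_\pm=0$. Proposition~\ref{pro:density} concludes the proof.
\end{proof}

\begin{corollary}\label{cor:point}
A stationary family is almost surely essentially self-adjoint if $\E\int_QV_-^p<\infty$ for some $p\geq d/2$ with $p>1$.
\end{corollary}

\begin{proof}
Take $q=p$ and note that $p>p_d$.
\end{proof}

The hypotheses of \cite{DS} quoted in the introduction imply admissibility almost surely. So the corollary contains that criterion for the operators \eqref{eq:H}, and for admissible potentials it adds the endpoint $p=d/2$ when $d\geq3$.

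\section{Tubes that carry a current to infinity}\label{sec:tubes}

We turn to optimality, and from now on $a=0$. To show that $H=-\Delta+V$ is not essentially self-adjoint it is enough to find a smooth function $u$ with
\begin{equation}\label{eq:witness}
 u\in L^2\,,\qquad(-\Delta+V)u\in L^2\,,\qquad\im\scalar{u}{(-\Delta+V)u}<0\,.
\end{equation}
Indeed, $H^\dagger$ is then not symmetric. These conditions involve $V$ only on the support of $u$. We will arrange that this support follows a prescribed polygonal ray.

\subsection{Elbows and reducers}

Let $B$ be the closed unit ball of $\R^{d-1}$ and let $I$ be an interval.

\begin{definition}
A \textbf{tube} is a smooth embedding $\Phi\colon I\times B\to\R^d$, $(s,y)\mapsto\Phi(s,y)$, such that $\partial_s\Phi\cdot\partial_{y_j}\Phi=0$ for all $j$. It is \textbf{straight of radius $w$} on a subinterval if there $\Phi(s,y)=x_0+w\,O(s,y)$ with an orthogonal matrix $O$.
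\end{definition}

We need two model tubes, both straight outside a bounded interval.

The \emph{elbow} has radius one at both ends and turns through a right angle. Take a smooth embedded plane curve $\gamma$ of unit speed that coincides with two perpendicular half-lines outside a compact set, and let $\nu$ be its normal. The map
\[
 \gamma(s)+y_1\nu(s)+(0,0,y_2,\dots,y_{d-1})
\]
satisfies the orthogonality condition.

The \emph{reducer} passes from radius $1$ to radius $1/2$ along a fixed axis, inside the cylinder of radius one. Take a smooth non-increasing function $\lambda$ that equals $1$ for $s\leq-1$ and $1/2$ for $s\geq1$. With $\mu=\lambda'/2$ consider
\[
 (s,0)+\frac{\lambda(s)}{1+\mu(s)^2|y|^2}\bigl(-\mu(s)|y|^2,\,y\bigr)\,.
\]
By rotational symmetry it suffices to check orthogonality in a meridian plane. There the map is $\Phi=s+\lambda\zeta/(1-\mu\zeta)$ with $\zeta=i|y|$. The quotient
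\[
 \partial_s\Phi/\partial_\zeta\Phi=\bigl(1+(\lambda\mu'-\mu^2)\zeta^2\bigr)/\lambda
\]
is real, as required.

Both maps are embeddings for small $|y|$. After a dilation and a reparametrization of $s$ they are tubes of the stated form. Fix a power of two $b\geq2$ such that their non-straight parts lie within distance $b$ of the corner of the elbow, respectively of a point on the axis of the reducer.

\begin{proposition}\label{pro:tube}
Let $\sigma_0,\sigma_1,\dots$ be the segments of a polygonal ray with right angles, of lengths $\ell_n\geq1$. Let $w_n$ be non-increasing powers of $1/2$ with $8bw_0\leq1$ and $\sum\ell_nw_n<\infty$. Let $N_n$ be the closed $bw_n$-neighborhood of $\sigma_n$. Suppose that the $N_n$ are locally finite and that $N_n\cap N_m=\emptyset$ for $|n-m|\geq2$.

Then there is a tube $\bigcup Y_n$, with $Y_n\subset N_n$, that supports smooth functions $u$ and $V$ satisfying \eqref{eq:witness}, with $V$ real. Moreover,
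\begin{gather}
 -Cw_{n+1}^{-2}\leq V\leq Cw_{n+1}^{-2}\log^4(1/w_{n+1})\quad\text{on }Y_n\,,\label{eq:sup}\\
 \int V_-^p\leq C\sum_n\ell_nw_n^{d-1-2p}\quad\text{for }0<p\leq(d-1)/2\,.\label{eq:Lp}
\end{gather}
The imaginary part in \eqref{eq:witness} depends only on $d$. The two $L^2$-norms are bounded in terms of $d$, $w_0$ and $\sum\ell_nw_n$.
\end{proposition}

\begin{proof}
The tube enters $\sigma_n$ with radius $w_n$. We place scaled reducers one after another until the radius is $w_{n+1}$, continue with a straight piece, and turn into $\sigma_{n+1}$ through an elbow of scale $w_{n+1}$. Elbows and reducers use a length at most $6bw_n<1$ of $\sigma_n$. At each junction the parametrizations agree after a translation of $s$ and an orthogonal change of $y$. By the hypothesis on the $N_n$ we obtain a properly embedded tube $\Phi\colon[0,\infty)\times B\to\R^d$. Let $Y_n$ be its part along $\sigma_n$, and let $w=w(s)$ be the scale of the piece containing $s$.

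In these coordinates the Euclidean metric has the form $G=h^2ds^2+G_y$. On each piece $w^{-2}G$ is one of three fixed metrics, up to the coordinate changes just mentioned. Put
\[
 J=h^{-2}\sqrt{\det G}\,,\quad\tau=1-|y|^2\,,\quad f(y)=e^{-1/\tau}\,,\quad u_0=f(y)\,J^{-1/2}e^{is}\,.
\]
The current of $u_0$ is the vector field
\begin{equation}\label{eq:current}
 \im(\bar u_0\nabla u_0)=f(y)^2(\det G)^{-1/2}\,\partial_s\,.
\end{equation}
Its divergence vanishes, so $V_0=\Delta u_0/u_0$ is real in the open tube. Differentiation gives
\[
 w^2V_0=\tau^{-4}w^2|\nabla\tau|^2+O(\tau^{-3})\,,
\]
where $w|\nabla\tau|$ is bounded above and, near $\tau=0$, bounded away from zero. Hence $-C\leq w^2V_0\leq C\tau^{-4}$.

Let $\tau_0(s)=1/(3\log(1/w(s)))$. Choose a smooth function $0\leq\rho\leq1$ that equals one where $s\geq1$ and $\tau\geq\tau_0$, and vanishes where $s\leq1/2$ or $\tau\leq\tau_0/4$. Choose a smooth real $\vartheta(s)$ equal to $0$ for $s\leq1$ and to $1$ for $s\geq2$. Define $V=\rho V_0$ and $u=\vartheta u_0$, both extended by zero. They are smooth on $\R^d$, and \eqref{eq:sup} holds. The volume element is comparable to $w^d\,ds\,dy$, and $\int w\,ds\leq C\ell_n$ along $Y_n$. This gives \eqref{eq:Lp}.

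For $s\geq2$ we have $(-\Delta+V)u=(\rho-1)V_0u_0$. This vanishes unless $\tau\leq\tau_0$, and there $\tau^{-4}e^{-1/\tau}\leq Cw^2$. Thus both $|u|$ and $|(-\Delta+V)u|$ are at most $CJ^{-1/2}$ for $s\geq2$. They are square integrable because
\[
 \int J^{-1}dx=\int h^2\,ds\,dy\leq C\sum_n\ell_nw_n\,.
\]
The part $s\leq2$ contributes an amount bounded in terms of $w_0$. Finally, by \eqref{eq:current},
\[
 \im\scalar{u}{(-\Delta+V)u}=-\int\partial_s(\vartheta^2)f^2\,ds\,dy=-\int_Bf^2\,dy\,.\qedhere
\]
\end{proof}

\subsection{Concentration of the negative part}

In low dimensions the negative part of the potential can be replaced by very small wells. This is an elementary form of the approximation of a potential by many point interactions (cf.\ \cite{FHT}). It is needed only for Theorem~\ref{thm:point}.

\begin{lemma}\label{lem:wells}
Let $d\in\{3,4\}$ and $0<p<d/2$, or let $d=2$ and $p=1$. Let $O$ be a bounded open set, let $u,V$ be smooth on $\R^d$ with $V$ real, and let $\delta>0$. Then there are $u'$ and a real $V'$ with $u'-u,\,V'-V\in C_c^\infty(O)$ such that
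\[
 \norm{u'-u}+\norm{(-\Delta+V')u'-(-\Delta+V)u}+\int_O(V'_-)^p\leq\delta\,.
\]
\end{lemma}

\begin{proof}
First choose $0\leq U\in C_c^\infty(O)$ such that $\int_O((V+U)_-)^p$ is as small as we wish. By Vitali's theorem there are finitely many disjoint balls in the unit cube, carrying smooth radial functions with values in $[0,1]$, such that the sum of these functions is as close to $1$ in $L^2(Q)$ as we wish. Repeat this pattern periodically and scale it by a small factor $h$. Keep the balls whose centers $x_k$ satisfy $U(x_k)>0$, and call their functions $\nu_k$. There are $O(h^{-d})$ of them, and they lie in $O$. The pattern can be chosen so that
\begin{equation}\label{eq:riemann}
 \limsup_{h\to0}\Bigl\|Uu-\sum_kU(x_k)u(x_k)\nu_k\Bigr\|
\end{equation}
is arbitrarily small. Constants may now depend on these choices, but not on $h$.

Put $\varepsilon=\exp(-h^{-3})$ if $d=2$, and $\varepsilon=h^m$ with $m$ large if $d=3,4$. Let $\mu_k$ be the dilate of $\nu_k$ about $x_k$ that lives in the ball of radius $\varepsilon$ and has the same integral. By Newton's theorem the equation
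\[
 -\Delta\xi_k=U(x_k)(\mu_k-\nu_k)
\]
has a smooth radial solution supported in the ball of $\nu_k$. The integral of $\mu_k-\nu_k$ over the ball of radius $t$ lies between $0$ and $Ch^d\min(1,t^d/\varepsilon^d)$. It is at least $ch^d$ for $\varepsilon\leq t\leq ch$. With $\Gamma(t)=\int_t^hr^{1-d}dr$ it follows that
\[
 0\leq\xi_k\leq Ch^d\,\Gamma\bigl(\max(|x-x_k|,\varepsilon)\bigr)\,,
\]
and that $\xi_k\geq cU(x_k)h^d\,\Gamma(\varepsilon)$ on the support of $\mu_k$. Hence $\norm{\sum\xi_k}^2$ is $O(h^4)$ for $d\leq3$ and $O(h^4\log(1/h))$ for $d=4$. The wells
\[
 U_k=\frac{U(x_k)\mu_k}{1+\xi_k}
\]
satisfy $0\leq U_k\leq C\varepsilon^{-d}/\Gamma(\varepsilon)$. So $\sum\int U_k^p$ is $O(h^{-d}\varepsilon^{d-2p})$ for $d=3,4$ and $O(h)$ for $d=2$. It tends to zero if $m$ is large.

We also make $u$ constant on each well. Let $\beta$ be smooth, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$, and put
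\[
 \tilde u=u-\sum_k\beta\Bigl(\frac{\log|x-x_k|}{\log\varepsilon}\Bigr)\bigl(u-u(x_k)\bigr)\,.
\]
The summands have disjoint supports. Their second derivatives are bounded by $C+C/(|x-x_k|\,|\log\varepsilon|)$ for $\varepsilon\leq|x-x_k|\leq\sqrt\varepsilon$, and by $C$ in the inner ball. Therefore
\[
 \norm{\tilde u-u}_{H^2}^2\leq Ch^{-d}\varepsilon^{(d-2)/2}/|\log\varepsilon|\longrightarrow0\,.
\]
Define $u'=\tilde u+\sum u(x_k)\xi_k$ and $V'=V+U-\sum U_k$. Since $U_ku'=U(x_k)u(x_k)\mu_k$, the difference $(-\Delta+V')u'-(-\Delta+V)u$ equals
\[
 -\Delta(\tilde u-u)+(V+U)(u'-u)+Uu-\sum_kU(x_k)u(x_k)\nu_k\,.
\]
The first two terms tend to zero in $L^2$, and the rest is controlled by \eqref{eq:riemann}. As $V'_-\leq(V+U)_-+\sum U_k$, a small $h$ gives the result.
\end{proof}

\section{Examples}\label{sec:examples}

We begin with a class of models covered by Theorem~\ref{thm:main} that lies outside the earlier moment criteria. Then we construct the potentials that show optimality.

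\begin{example}
Let $V(x)=\sum_z\lambda_zf(x-z)$, where $f$ is real and bounded with compact support and $(\lambda_z)$ is any stationary real sequence. Then $H_\omega$ is almost surely essentially self-adjoint if $\E|\lambda_0|^{p_d}<\infty$. In dimensions two and three this includes Cauchy distributed couplings with arbitrary correlations, although their first moment is infinite.
\end{example}

\subsection{A stationary family of disjoint rays}

Let $e_n$, $n\geq0$, be the coordinate vectors, with the index read modulo $d$. Put $\mathcal G_0=8\Z^d$, and obtain the lattice $\mathcal G_{n+1}$ from $\mathcal G_n$ by doubling the period in the direction $e_n$. Let
\[
 \Omega=\varprojlim\R^d/\mathcal G_n
\]
with its Haar measure. The group $\R^d$ embeds densely in $\Omega$, so its action by translations is free and ergodic. A point of $\Omega$ describes nested tilings $\mathcal T_n$ of $\R^d$ by boxes of volume $8^d2^n$. Each box of $\mathcal T_{n+1}$ is the union of two boxes of $\mathcal T_n$, its children, which are adjacent in the direction $e_n$.

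An \emph{edge of level $n$} joins the center of a box of $\mathcal T_n$ to the center of its parent. It is parallel to $e_n$ and has length $h_n=4\cdot2^{\lfloor n/d\rfloor}$.

Distinct edges meet only at common endpoints. Indeed, by induction the edges of level less than $n$ in a box of $\mathcal T_n$ lie in its interior. The edge of level $n$ also lies in this interior, except for its final point. For $n\geq1$ it runs in the face between the two children, since $e_n\perp e_{n-1}$, and the lower edges touch that face only at its center. All edges run along one cubic grid of mesh $4$. Hence they are locally finite, and disjoint edges are at distance at least $4$ in the maximum norm.

From each center $c_0$ of level zero there is a path
\[
 c_{n+1}=c_n+\epsilon_nh_ne_n\,,\qquad\epsilon_n=\pm1\,.
\]
An edge of level $n$ is shared by $2^n$ paths. We separate them by offsets $o_n\in(-1,1)^d$. Put $o_0=0$, and let $o_{n+1}$ differ from $o_n$ only in the coordinate
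\begin{equation}\label{eq:offset}
 o_{n+1}\cdot e_n=-\epsilon_n\,\frac{1+\epsilon_{n+1}\,o_n\cdot e_{n+1}}{2}\,.
\end{equation}
The \emph{ray} issuing from $c_0$ consists of the segments $\sigma_n=[c_n+o_n,\,c_{n+1}+o_{n+1}]$. The segment $\sigma_n$ is parallel to $e_n$, and its length differs from $h_n$ by less than $2$. Write $k_n=1+\lfloor n/(d-1)\rfloor$.

\begin{lemma}\label{lem:rays}
Consider two segments of levels $n\leq m$ that belong to different rays, or to the same ray with $m\geq n+2$. Their distance is at least $2^{-k_{n+1}}$.
\end{lemma}

\begin{proof}
If the corresponding edges are disjoint, the distance is at least $2$. In the remaining cases $m\leq n+1$ and the rays are different. We first show that the segments are disjoint.

Rays sharing an edge have different offsets transverse to it. This follows by induction on the level. Given the outgoing edge, the sign of \eqref{eq:offset} determines the incoming edge, and its modulus determines $o_n\cdot e_{n+1}$. The other transverse coordinates are unchanged. So segments along the same edge are disjoint.

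It remains to consider the segments of levels $n$ and $n+1$ at a common vertex $c=c_{n+1}$. For a ray through this vertex use the coordinates
\[
 \xi=-\epsilon_n(x-c)\cdot e_n\,,\qquad\xi'=\epsilon_{n+1}(x-c)\cdot e_{n+1}\,,
\]
and put $t=\epsilon_{n+1}\,o_n\cdot e_{n+1}$. Its two segments lie in a plane parallel to $e_n$ and $e_{n+1}$, on the boundary of the quadrant
\[
 \{\xi\geq(1+t)/2\,,\ \xi'\geq t\}\,.
\]
In particular $\xi>0$, so rays from opposite incoming edges stay in opposite open half-spaces. Rays from the same incoming edge lie in different planes or have different values of $t$. In the latter case the quadrants are strictly nested. This proves disjointness.

The coordinate $o_n\cdot e_{n+1}$ in \eqref{eq:offset} is zero or was last changed at step $n-(d-1)$. By induction, $o_n$ and $o_{n+1}$ belong to $2^{-k_n}\Z^d$. Our two segments are therefore disjoint unions of edges of a common grid of mesh $2^{-k_{n+1}}$.
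\end{proof}

Let $w_n$ be non-increasing powers of $1/2$ with
\begin{equation}\label{eq:radii}
 w_n\leq2^{-k_{n+1}}/(8b)\,.
\end{equation}
Then
\[
 \sum_n\ell_nw_n\leq C\sum_n2^{n/d-n/(d-1)}<\infty\,.
\]
By Lemma~\ref{lem:rays}, Proposition~\ref{pro:tube} applies to every ray, and the resulting tubes are disjoint and locally finite. We make the choices in that proposition successively along the ray. Thus the potential on $Y_n$, translated by $-c_0$, depends only on finitely many of the signs $\epsilon_j$. Let $V_\omega$ be the sum of the potentials of all the tubes. It is smooth in $x$, jointly measurable and stationary under $\R^d$.

\subsection{Optimality of the exponents}

\begin{theorem}\label{thm:sharp}
For every $d\geq2$ there is an $\R^d$-stationary ergodic potential with smooth samples such that:
\begin{itemize}
\item[(i)] $\Prob\bigl(\norm{V_-}_{L^\infty(Q)}>t\bigr)\leq Ct^{-p_d}$ for all $t>0$;
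\item[(ii)] $\E\norm V_{L^\infty(Q)}^p<\infty$ for all $0<p<p_d$;
\item[(iii)] both deficiency indices of $-\Delta+V_\omega$ are infinite for every $\omega$.
\end{itemize}
Consequently, the exponent in Theorem~\ref{thm:main} cannot be lowered for any $q$.
\end{theorem}

\begin{proof}
Take equality in \eqref{eq:radii}. The sets $Y_n$ lie within distance $2$, in the maximum norm, of the edges of level $n$. Each box of $\mathcal T_{n+1}$ contains two such edges, and the position of this tiling is uniformly distributed. Hence the probability that $Q$ meets one of the sets $Y_n$ is at most
\[
 Ch_n2^{-n}\leq C\,2^{-n(d-1)/d}\,.
\]
By \eqref{eq:sup}, on these sets
\[
 V_-\leq C\,2^{2n/(d-1)}\,,\qquad|V|\leq C(n+1)^4\,2^{2n/(d-1)}\,.
\]
Since $2p_d/(d-1)=(d-1)/d$, summation over $n$ gives (i) and (ii).

Each tube supports a function satisfying \eqref{eq:witness}, and the supports are disjoint. So the form $\im\scalar{u}{H^\dagger u}$ is negative definite on an infinite dimensional subspace of $\mathcal D(H^\dagger)$. In the decomposition $\mathcal D(H^\dagger)=\mathcal D(\overline H)\oplus\N_+\oplus\N_-$ this form equals $\norm{u_+}^2-\norm{u_-}^2$. Thus $\dim\N_-=\infty$, and complex conjugation gives $\dim\N_+=\infty$.
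\end{proof}

By Proposition~\ref{pro:extensions}, this potential admits a continuum of covariant self-adjoint realizations. We end with the moments at a single point.

\begin{theorem}\label{thm:point}
For $p>0$ consider the following statement: for every $\R^d$-stationary potential with continuous samples and $\E V_-(0)^p<\infty$, the operator $-\Delta+V_\omega$ is almost surely essentially self-adjoint.
\begin{itemize}
\item[(i)] For $d=2$ it is true iff $p>1$.
\item[(ii)] For $d=3,4$ it is true iff $p\geq d/2$.
\item[(iii)] For $d\geq5$ it is true if $p\geq d/2$ and false if $p<(d-1)/2$.
\end{itemize}
\end{theorem}

\begin{proof}
The positive assertions follow from Corollary~\ref{cor:point}.

For the negative ones we use the family of tubes above. Each cell $8z+[0,8)^d$ contains the starting point of exactly one ray. Let $F_z$ be $V_-^p$ restricted to its tube. By stationarity,
\[
 8^d\,\E V_-(0)^p=\sum_z\E\int_{[0,8)^d}F_z=\E\int_{\R^d}F_0\,.
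\]
So it suffices to bound $\int V_-^p$ on a single tube, uniformly in the signs.

If $p<(d-1)/2$, take $w_n=2^{-n^2-k_{n+1}}/(8b)$ and apply \eqref{eq:Lp}. This proves (iii).

Now let $d$ and $p$ be as in Lemma~\ref{lem:wells}. For $d=2$ the case $p=1$ covers all smaller $p$. In each tube apply that lemma to the open sets $\{j<s<j+1,\ |y|<1\}$, $j\geq0$, with tolerances $\delta2^{-j}$. Each choice can again be made to depend on finitely many signs, so the new potential is measurable and stationary. It is smooth because the changes are locally finite. On each tube $\int(V'_-)^p\leq2\delta$, while $u$ and $(-\Delta+V)u$ change by at most $2\delta$ in $L^2$. By the last assertion of Proposition~\ref{pro:tube}, a sufficiently small $\delta$ preserves \eqref{eq:witness} in all tubes. This proves (i) and (ii).
\end{proof}

\end{document}
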